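\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\def\FF{{\mathbb F}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\lw{\operatorname{lw}}
\def\wd{\operatorname{wd}}
\def\conv{\operatorname{conv}}
\def\ord{\operatorname{ord}}
\def\Spec{\operatorname{Spec}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Monomial equivalence of toric surface codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}\noindent
We determine when two toric surface codes over $\FF_q$ are monomially
equivalent, provided that $q\ge 41$ and one of the two polygons has lattice
width at most $q-4$. This happens precisely if the lattice points of the
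polygons agree modulo $q-1$ up to an affine transformation. We also answer a
question of Luo, Yau, Zhang and Zuo: over any finite field, there are
inequivalent polygons giving equivalent codes of dimension $k$ if and only if
$q/2+2\le k\le (q-1)^2-2$. Earlier classifications were confined to
$k\le 7$.
\end{abstract}
\maketitle

\section*{Introduction}
A lattice polygon $P\subset[0,q-2]^2$ defines a linear code $C_P$ over
$\FF_q$: one evaluates the polynomials with exponents in $P$ at all points of
$(\FF_q^*)^2$. These toric surface codes were introduced by Hansen \cite{Ha}
as two-dimensional analogues of Reed--Solomon codes. The dimension $k$ of $C_P$
is the number of lattice points of $P$.

Little and Schwarz \cite{LS} observed that lattice equivalent polygons give
monomially equivalent codes, and they began to classify the codes. The
classification has been carried out for $k\le5$ in \cite{LS}, \cite{YZ}, and up
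to a few undecided pairs for $k=6$ in \cite{LYZZ} and for $k=7$ in
\cite{HLYZZ}, \cite{CFGJ}. In each case one lists the polygons and compares
numbers of words of given weight, partly by computer. Luo, Yau, Zhang and Zuo
found two inequivalent polygons whose codes over $\FF_7$ are equivalent, and
they asked for which $q$ and $k$ this can happen \cite[Section 3]{LYZZ}.

Our main result (Theorem \ref{main}) has no restriction on $k$. It says that
for $q\ge41$ the code of a polygon of lattice width at most $q-4$ determines
the set of its lattice points modulo $q-1$, up to an affine transformation.
The polygons in $[0,q-2]^2$ which are left out over these fields are those of
lattice width $q-3$ or $q-2$. For the question just mentioned we obtain a
complete answer over every finite field.

\begin{introthm}
There are two lattice inequivalent polygons in $[0,q-2]^2$ with $k$ lattice
points whose codes over $\FF_q$ are monomially equivalent if and only if
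\[ \frac q2+2\;\le\; k\;\le\;(q-1)^2-2 .\]
\end{introthm}

We do not count words. Instead we recover geometry from the code. For the main
result we show that certain Reed--Solomon restrictions of the code come from
rational curves, and we identify these curves by the divisors of the monomials
on them. This uses Couvreur's description of small Cayley--Bacharach sets
\cite{Co} and a flatness theorem of Codenotti, Hall and Hofscheier \cite{CHH}.
The connection between lattice width and rational curves of low degree on
toric surfaces appears in \cite{LuS}. For the theorem above we recover the
toric surface from the quadrics through the columns of a generator matrix, as
is done for codes on curves in \cite{MMP}. Then we apply the theorem of
Demushkin \cite{De}, Gubeladze \cite{Gu} and Berchtold \cite{Be} that
isomorphic toric varieties are torically isomorphic.

Section 1 fixes the notation and contains three elementary lemmas. In Section
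2 we state the classification and draw some consequences. It is proved in
Section 3. Section 4 answers the question of Luo, Yau, Zhang and Zuo.

\section{Toric Codes and Lattice Polygons}
Let $\KK$ be an algebraic closure of $\FF:=\FF_q$, and put
\[ N:=q-1,\qquad \TT:=(\KK^*)^2,\qquad T:=(\FF^*)^2,\qquad
\Lambda:=(\ZZ/N)^2 .\]
For $m=(i,j)\in\ZZ^2$ we write $\chi^m=x^iy^j$. For $X\subset\RR^2$ let $L(X)$
be the span of the monomials $\chi^m$ with $m\in X\cap\ZZ^2$; scalars are
extended to $\KK$ when convenient. The group $\Lambda$ is the character group
of $T$. For $X\subset\Lambda$ let $C_X\subset\FF^T$ be the span of the
corresponding characters, so that $\dim C_X=|X|$. We use the same notation in
one variable, for $X\subset\ZZ/N$.

A \emph{polygon} is the convex hull of a finite non-empty subset of $\ZZ^2$. It
is \emph{proper} if it is two-dimensional. A proper polygon $P$ can be
triangulated into unimodular triangles. Hence its lattice points generate
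$\ZZ^2$ affinely, and every lattice point of $2P$ is a sum of two of them. We
denote by $\overline P$ the image of $P\cap\ZZ^2$ in $\Lambda$, and we set
$C_P:=C_{\overline P}$. Two polygons are \emph{lattice equivalent}, written
$P\cong Q$, if an affine automorphism of $\ZZ^2$ maps one onto the other.

\begin{defi}
A \emph{monomial equivalence} from $C$ to $C'$ is a pair $(u,\sigma)$,
consisting of a function $u\colon T\to\FF^*$ and a permutation $\sigma$ of $T$,
such that $f\mapsto u\cdot(f\circ\sigma)$ maps $C$ onto $C'$. It is
\emph{affine} if $u$ is a multiple of a character and $\sigma$ is a group
automorphism followed by a translation. Two subsets of $\Lambda$ are
\emph{congruent} if an affine automorphism of $\Lambda$ maps one onto the
other.
\end{defi}

Clearly there is an affine equivalence from $C_X$ to $C_{X'}$ if and only if
$X$ and $X'$ are congruent; compare \cite{BK}, \cite{Li}. For $q\ge3$, a
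polygon $P$ is proper if and only if no two coordinates of $C_P$ are
proportional. So this property is preserved by monomial equivalence.

We first recall the situation in one variable. The second assertion below is a
consequence of D\"ur's description of the automorphisms of Reed--Solomon codes
\cite{Du}.

\begin{lemma}\label{rs}
\begin{enumerate}
\item[(i)] Let $X\ne\ZZ/N$ be a non-empty arithmetic progression in $\ZZ/N$
whose difference is a unit. Every function $\phi$ with $\phi C_X\subset C_X$ is
constant. If $\phi$ has no zero and $\phi C_X=C_Y$ for some $Y$, then $\phi$ is
a multiple of a character.
\item[(ii)] Let $1\le a\le N-3$, and let $(u,\mu)$ be a monomial equivalence
from $C_{[0,a]}$ to some $C_Y$. Then $\mu(y)=cy^d$ and $u(y)=by^e$, where $d$
is a unit modulo $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Any $\ell:=|X|$ coordinates of $C_X$ are independent. The functions
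stabilising $C_X$ form an algebra. If it contains a non-constant function, then
it contains the indicator function of a non-empty proper subset $\Omega$. This
gives $\ell=\min(\ell,|\Omega|)+\min(\ell,N-|\Omega|)$, which forces $\ell=N$.
If $\phi C_X=C_Y$, then the same equation holds for every translate $\phi'$ of
$\phi$. Thus $\phi'/\phi$ is constant, and the claim follows.

(ii) Let $\zeta$ generate $\FF^*$. The $N$-cycle
$g(y):=\mu(\zeta\mu^{-1}(y))$ comes from a monomial automorphism of
$C_{[0,a]}$, hence from a projective transformation permuting the points
$(1:y:\dots:y^a)$, $y\in\FF^*$. Through $a+3$ points in general position there
is only one rational normal curve. So $g$ is the restriction of an element of
$\operatorname{PGL}_2(\FF)$ which preserves $\{0,\infty\}$. As $g$ is not an
involution, $g(y)=\zeta^dy$ with a unit $d$. Hence $\mu(y)=cy^d$, and (i)
applies to $u$.
\end{proof}

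For a compact set $X\subset\RR^2$ and an integral linear form $v$ put
$h_X(v):=\max_X v$ and $\wd_v(X):=h_X(v)+h_X(-v)$. The \emph{lattice width}
$\lw(X)$ is the minimum of $\wd_v(X)$ over all $v\neq0$. Given a polygon $Q$
and a primitive form $v$, we may choose lattice coordinates such that $v=y$ and
$Q$ has heights $0\le y\le W$, where $W=\wd_v(Q)$. The lattice points of $Q$ at
height $j\in\{0,\dots,W\}$ form its \emph{$j$-th row} with respect to $v$.

\begin{lemma}\label{rows}
If one row of $Q$ is empty, then $\lw(Q)<W$. If two rows are empty, then
$\lw(Q)\le\frac23W+1$.
\end{lemma}
\begin{proof}
Let row $j$ be empty. Then $0<j<W$, and the slice of $Q$ at height $j$ lies in
an open interval $(i,i+1)$ with $i\in\ZZ$. For lattice points $(x,y)$ and
$(x',y')$ of $Q$ with $y<j<y'$ consider the slope $(x'-x)/(y'-y)$. If one of
the two points is fixed, the slope stays strictly between two consecutive
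multiples of $1/r$, where $r$ is the vertical distance of that point from row
$j$. Hence all slopes lie between the same two consecutive integers. After a
shear they lie in $(0,1)$. Then always $1\le x'-x\le W-1$, so $\wd_x(Q)<W$.

Fix lattice points $p_0$ in row $0$ and $p_1$ in row $W$. Suppose first that
$2\le j\le W-2$. By symmetry we may assume $j\le W/2$ and $p_0=(0,0)$. The
slopes from $p_0$ lie in $(i/j,(i+1)/j)\subset(0,1)$. Replacing $x$ by $y-x$
if necessary, we achieve $(i+1)/j\le2/3$. Then all lattice points of $Q$ have
$x<\frac23W$. Let $p=(x,y)$ be a lattice point of $Q$ below row $j$. The
segments $pp_1$ and $p_0p_1$ have horizontal distance less than $1$ at height
$j$, hence less than $W/(W-j)\le2$ at height $y$. Thus $x\ge-1$, and
$\wd_x(Q)\le\frac23W+1$.

It remains to treat the case that rows $1$ and $W-1$ are empty. The shear is
determined by the slope of $p_0p_1$, so it serves for both rows. Row $0$ is a
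single point, because the segments from two adjacent points to $p_1$ would
cross height $1$ on different sides of an integer. Likewise row $W$ is a single
point. Both $x$ and $y-x$ now take their minimum on $Q$ at $p_0$ and their
maximum at $p_1$. So their widths add up to $W$, and $\lw(Q)\le W/2$.
\end{proof}

A map $\phi$ from a subset of $\ZZ^2$ to an abelian group \emph{respects
relations of degree $d$} if $\sum_{i=1}^d m_i=\sum_{i=1}^d m_i'$ always implies
$\sum\phi(m_i)=\sum\phi(m_i')$. A special role is played by the triangles
\[ \Upsilon_a:=\conv\{(0,1),(-1,-1),(a,0)\},\qquad a\ge1 .\]
They have lattice width $2$. Their lattice points are $(0,1)$, $(-1,-1)$ and
$(0,0),\dots,(a,0)$, and only three of these lie on the boundary. The next
lemma is related to Koelman's results on the equations of toric surfaces
\cite{Ko}.

\begin{lemma}\label{rel}
Let $Q$ be a proper polygon, and let $\phi$ be a map from $Q\cap\ZZ^2$ to an
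abelian group which respects relations of degree two. If $Q$ is lattice
equivalent to some $\Upsilon_a$, assume that $\phi$ also respects relations of
degree three. Then $\phi$ extends to an affine map on $\ZZ^2$. Moreover, $Q$
has at least $\lw(Q)+2$ lattice points.
\end{lemma}
\begin{proof}
Consider the rows for a form of minimal width $w$. They are non-empty by Lemma
\ref{rows}; let $B_j$ be the interval of abscissas of row $j$. All pairs of
adjacent points in a row give the same difference $\delta$ of values of $\phi$.
Thus $\phi(i,j)=i\delta+\psi(j)$, and we have to show
$\psi(j-1)+\psi(j+1)=2\psi(j)$ for $0<j<w$. This holds whenever
$B_{j-1}+B_{j+1}$ meets $B_j+B_j$.

Suppose that these two intervals are disjoint. After a reflection and a
translation, $j=0$, $B_0=[0,a]$, and $B_{-1}+B_1$ consists of negative
integers. As $(-1,0)\notin Q$, this set is $\{-1\}$. After a shear the rows
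$\pm1$ are the single points $(0,1)$ and $(-1,-1)$. If there is no further row,
then $a\ge1$ and $Q=\Upsilon_a$. In this case the relation
$(0,1)+(-1,-1)+(1,0)=3\cdot(0,0)$ gives the required equation.

We show that there is indeed no further row. The map $(x,y)\mapsto(x-y,-y)$
preserves the three given rows as a whole, so we may assume that row $2$
exists. Let $(x,y)$ be a lattice point of $Q$ with $y\ge1$. Its segment to
$(-1,-1)$ meets height $1$ in the interval $(-1,1)$, whence $0\le x\le y-1$. By
symmetry, $y\le x\le-1$ for the lattice points with $y\le-1$. The midpoint of
$(a,0)$ and a point of row $2$ shows $a\le1$. Altogether $\wd_x(Q)\le w-1$, a
contradiction.

Finally, if each row were a single point, then $Q\not\cong\Upsilon_a$ and
$B_{j-1}+B_{j+1}=B_j+B_j$ for all $0<j<w$. So $Q$ would be a segment.
\end{proof}

\section{Equivalence of Codes}
In the following theorem the width condition concerns only one of the two
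polygons, and neither of them has to lie in $[0,q-2]^2$.

\begin{thm}\label{main}
Let $P$ and $Q$ be polygons and $w:=\min(\lw(P),\lw(Q))$. Assume that
\[ q\ge41 \text{ and } w\le q-4,\qquad\text{or}\qquad
   q\ge8 \text{ and } 2w\le q-2 .\]
Then $C_P$ and $C_Q$ are monomially equivalent if and only if $\overline P$ and
$\overline Q$ are congruent.
\end{thm}

We postpone the proof to the next section. By Fejes T\'oth and Makai \cite{FM},
a polygon of lattice width $w$ has area at least $\frac38w^2$, and by Pick's
formula the number of its lattice points exceeds its area. So the theorem
covers all codes up to a rate of about $3/8$, whatever the shape of the
polygon:

\begin{coro}
Let $q\ge41$, and let $P,Q\subset[0,q-2]^2$ be polygons with
$k\le\frac38(q-3)^2$ lattice points. Then $C_P$ and $C_Q$ are monomially
equivalent if and only if $\overline P$ and $\overline Q$ are congruent.
\end{coro}

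The proof of the theorem also determines automorphism groups.

\begin{coro}\label{aut}
Let $q\ge41$, and let $P\subset[0,q-4]^2$ be a proper polygon. Then every
monomial automorphism of $C_P$ is affine.
\end{coro}

Congruence is strictly weaker than lattice equivalence:

\begin{exam}\label{ex}
Let $N\ge3$ and $(N-1)/2\le a\le N-2$. Put
\[ \Upsilon_a':=\conv\{(0,0),(a,0),(0,1),(N-1,-1)\}.\]
Its lattice points are those of $\Upsilon_a$, with $(-1,-1)$ replaced by
$(N-1,-1)$. Hence $\Upsilon_a$ and $\Upsilon'_a$ define the same code. Both
have translates in $[0,q-2]^2$. They are not lattice equivalent, since
$\Upsilon_a'$ has at least four lattice points on its boundary.
\end{exam}

For $q=8$ and $a=3$, the map $(x,y)\mapsto(3-x-3y,y)$ takes $\Upsilon_3'$ to
$\conv\{(0,1),(0,-1),(3,0)\}$. This triangle and $\Upsilon_3$ are the polygons
$P_6^{(4)}$ and $P_6^{(5)}$ of \cite{LYZZ}, so their codes over $\FF_8$ are
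equivalent, as conjectured there. For $q=9$ and $a=4$ we get a pair with $k=7$
which is missing from the list in \cite[Theorem 1.2]{CFGJ}.

\section{The Proof of Theorem \ref{main}}
Let $(u,\sigma)$ be a monomial equivalence from $C_P$ to $C_Q$, where
$w=\lw(P)\le\lw(Q)$. If $w=0$, then neither polygon is proper. In this case
$\overline P$ and $\overline Q$ are congruent to intervals in
$\ZZ/N\times\{0\}$ of the same size, and we are done. So let $w\ge1$. The
hypotheses imply
\[ N\ge7,\qquad w\le N-3,\qquad\text{and}\qquad 2w<N \ \text{ or }\ w\ge20 .\]
Choose coordinates such that $P$ has heights $0\le y\le w$. By Lemma
\ref{rows}, the restriction of $C_P$ to a vertical line $\{\lambda\}\times\FF^*$
is $C_{[0,w]}$. Set
\[ S_\lambda:=\sigma^{-1}(\{\lambda\}\times\FF^*),\qquad\lambda\in\FF^* .\]
These sets partition $T$. If $z\colon S_\lambda\to\FF^*$ denotes the second
component of $\sigma$, then
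\begin{equation}\label{grs}
C_Q|_{S_\lambda}=\{\,u\cdot f(z)\;;\; f\in\FF[z],\ \deg f\le w\,\}.
\end{equation}
The main step is to show that the $S_\lambda$ are the cosets of a
one-dimensional subtorus.

Let $\nu\colon\PP^1\dashrightarrow\TT$ be a non-constant rational map. Every
$p\in\PP^1$ defines an integral linear form $v_p(m):=-\ord_p(\chi^m\circ\nu)$.
Almost all of these forms vanish, not all of them do, and their sum is zero.
For a compact set $X\subset\RR^2$ put
\[ E_X:=\sum_p h_X(v_p)\,p,\qquad \deg_\nu X:=\deg E_X .\]
The function $\deg_\nu$ is monotone, translation invariant, positively
homogeneous and additive under Minkowski sums. Subadditivity of $h_X$ gives
\begin{equation}\label{degwd}
\deg_\nu X\ge\wd_{v_p}(X),\qquad
\deg_\nu X\ge2\wd_{v_p}(X)\ \text{ if } v_p=v_{p'} \text{ for some } p'\ne p .
\end{equation}

Let $\Delta:=\conv\{(0,0),(1,0),(0,1)\}$. According to \cite{CHH}, a plane
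convex body of lattice width at least $2$ contains a real translate of a
unimodular triangle. Hence we can choose lattice coordinates for $Q$ such that
\begin{equation}\label{flat}
z_0+\tfrac w2\Delta\subset Q\qquad\text{for some } z_0\in\RR^2 .
\end{equation}
Using these coordinates we regard $\TT$ as an open subset of $\PP^2$.

\begin{lemma}\label{series}
Let $w\ge20$. Let $\nu$ be an isomorphism of $\PP^1$ onto a line or an
irreducible conic $D$ which meets $\TT$, and let $\delta$ be the degree of $D$.
Then there are a finite set $Y\subset\ZZ^2$ with $Y+2\Delta\subset Q$ and an
integer
\[ d\ge(1-8/w)\deg_\nu Q-\delta \]
such that $L(Y+\Delta)$ takes arbitrary values on any set of at most $d+1$
points of $D\cap\TT$.
\end{lemma}
\begin{proof}
Put $Q':=(1-8/w)Q+(8/w)z_0$. By \eqref{flat} and convexity,
$Q'+4\Delta\subset Q$. Let $Y:=\ZZ^2\cap(Q'+[0,1]^2)$. Then
$Y+2\Delta\subset Q$. The closed squares $m-[0,1]^2$ with $m\in Y$ are exactly
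the unit lattice squares which meet $Q'$. Since $Q'$ is connected, $Y$ is
connected by horizontal and vertical unit steps.

Call a finite set $X\subset\ZZ^2$ complete if $\nu^*L(X)=H^0(\PP^1,E_X)$. The
vertex set of any lattice translate of $\Delta$ is complete, and
$\deg_\nu\Delta=\delta$. Suppose that $X$ and $X'$ are complete and have a
common point $m$. Then $\min(E_X,E_{X'})\ge E_{\{m\}}$ has non-negative degree.
Counting dimensions we get
\[ H^0(E_X)+H^0(E_{X'})=H^0(\max(E_X,E_{X'})),\]
so $X\cup X'$ is complete. Translates of $\Delta$ which differ by a unit step
share a vertex. Therefore $L(Y+\Delta)$ restricts to a complete linear series
of degree $d:=\deg_\nu(Y+\Delta)$, and such a series separates $d+1$ points.
Finally, $Q'\subset Y-[0,1]^2$ and $\deg_\nu[0,1]^2\le2\delta$ give
$d\ge\deg_\nu Q'-2\delta+\delta$.
\end{proof}

\begin{lemma}\label{curve}
For $S=S_\lambda$ there is a rational map $\nu\colon\PP^1\dashrightarrow\TT$,
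defined over $\FF$, which maps $N$ points of $\PP^1(\FF)$ onto $S$ and has the
following properties.
\begin{enumerate}
\item[(i)] If $2w<N$, then $\deg_\nu Q\le w$.
\item[(ii)] If $2w\ge N$, then $\deg_\nu Q<2w$, and $\nu$ is an isomorphism
onto a line or a conic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $m\in Q\cap\ZZ^2$ write $\chi^m|_S=u\cdot f_m(z)$ as in \eqref{grs}.
The polynomials $f_m$ have no zero in $\FF^*$. A relation $m_1+m_2=m_3+m_4$
gives a polynomial $f_{m_1}f_{m_2}-f_{m_3}f_{m_4}$ of degree at most $2w$ with
$N$ zeros, which therefore vanishes. If $Q\cong\Upsilon_a$, then $3w\le6<N$,
and the same applies to relations of degree three. By Lemma \ref{rel} there are
$f,\xi,\eta\in\FF(z)^*$ with $f_{(i,j)}=f\xi^i\eta^j$. The functions $\xi$ and
$\eta$ are products of powers of quotients $f_m/f_{m'}$. Hence
$\nu:=(\xi,\eta)$ is defined on $\FF^*$, and $\nu(z(s))=s$ for $s\in S$.
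Moreover,
\[ \deg_\nu Q=\sum_p\max_m\,(-\ord_pf_m)\le w ,\]
because only $p=\infty$ can give a positive term.

(ii) Here $w\ge20$. We use the following result of Couvreur
\cite[Theorem 3.8]{Co}. Let $n\ge2$, and let a set of fewer than $3n$ points of
$\PP^2$ be \emph{$n$-dependent}, that is, fail to impose independent conditions
on forms of degree $n$. Then it contains $n+2$ collinear points or $2n+2$
points on a conic.

Put $n:=\lfloor w/2\rfloor-2\ge8$. By \eqref{flat}, $Q$ contains a lattice
translate of $n\Delta$. Let $S'\subset S$ consist of $w+2$ points; note that
$w+2\le2n+7<3n$. By \eqref{grs} there is a relation
\begin{equation}\label{circuit}
\sum_{s\in S'}c_sf(s)=0\quad\text{for all } f\in L(Q),\qquad
\text{with all } c_s\ne0 .
\end{equation}
So $S'$ is $n$-dependent. Moreover, for every curve $D$ of degree $e\le2$ the
set $S'\setminus D$ is empty or $(n-e)$-dependent. In particular, it is empty
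if it has at most five points.

We claim that $S'$ lies on a line or on an irreducible conic. If an irreducible
conic contains $2n+2$ points of $S'$, it contains all of them by the last
remark. Otherwise some line contains at least $n+1$ points of $S'$. Let $D_1$
be a line containing as many as possible, and suppose that $R:=S'\setminus D_1$
is non-empty. Since $|R|\le n+6<2n$ and $R$ is $(n-1)$-dependent, $R$ contains
$n+1$ points of a line $D_2$. At most five points of $S'$ lie outside
$D_1\cup D_2$, so there are none. Thus $R\subset D_2$, and $|R|\le w/2+1$ by
the choice of $D_1$. Apply Lemma \ref{series} to $D_2$. By \eqref{degwd} we
have $d+1\ge w-8\ge|R|$. Hence some $f\in L(Y+\Delta)$ is non-zero at exactly
one point of $R$. Its product with an equation of $D_1$ lies in $L(Q)$ and
contradicts \eqref{circuit}. This proves the claim.

Two distinct lines or irreducible conics share at most four points. Exchanging
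the points of $S'$ one at a time, we see that all of $S$ lies on one such curve
$D$. It is defined over $\FF$ and has rational points, so there is an
isomorphism $\nu\colon\PP^1\to D$ over $\FF$. The code \eqref{grs} has
dimension $w+1<N$. Hence Lemma \ref{series}, applied to $D$, gives $d\le w$,
and so $\deg_\nu Q\le w(w+2)/(w-8)<2w$.
\end{proof}

\begin{lemma}\label{coset}
There are $t\in T$ and a primitive form $v=(v_1,v_2)$ such that $S_\lambda$ is
the set of rational points of the curve
\[ D_\lambda:=\{\,t\cdot(z^{v_1},z^{v_2})\;;\;z\in\KK^*\,\}.\]
The width $W:=\wd_v(Q)$ satisfies $W<N$ and $W<\frac32w$, and $Q$ has exactly
$w+1$ non-empty rows with respect to $v$.
\end{lemma}
\begin{proof}
Take $\nu$ from Lemma \ref{curve}. Every point $p$ with $v_p\ne0$ is rational.
Otherwise a conjugate of $p$ would have the same form, and \eqref{degwd} would
give $\deg_\nu Q\ge2w$. Since $N=q-1$ rational points are mapped into $\TT$,
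there are exactly two points with $v_p\neq0$. Moving them to $0$ and $\infty$
we obtain $\nu(z)=t\cdot(z^{v_1},z^{v_2})$ and $S_\lambda=\nu(\FF^*)$. We have
$W=\deg_\nu Q<2\lw(Q)$, so $v$ is primitive. Comparing dimensions in
\eqref{grs}, we see that the heights of the non-empty rows of $Q$ represent
exactly $w+1$ residues modulo $N$.

It remains to bound $W$. If $2w<N$, then $W\le w$. So assume $2w\ge N$, whence
$w\ge20$. Then $\wd_v(\Delta)=\deg_\nu\Delta\le2$. As $\Delta$ has area $1/2$,
it has a chord of lattice length at least $1/2$ on which $v$ is constant. By
\eqref{flat}, $Q$ has such a chord of length at least $w/4$. By convexity, the
slices of $Q$ have length at least $1$ over an interval of heights of length
$(1-4/w)W$. So there are at least $\lfloor(1-4/w)W\rfloor$ consecutive
non-empty rows. This number is at most $w+1$, which gives
\[ W<\frac{w(w+2)}{w-4}=w+6+\frac{24}{w-4},\qquad\text{hence}\qquad
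W\le w+7<\tfrac32w .\]
Now $\frac23W+1<w\le\lw(Q)$, so at most one row is empty by Lemma \ref{rows}.
If $W\ge N$, the non-empty rows would represent at least $N-1>w+1$ residues.
\end{proof}

\begin{lemma}\label{parallel}
The curves $D_\lambda$ are cosets of one and the same subtorus.
\end{lemma}
\begin{proof}
Let $v\ne\pm v'$ be forms occurring in Lemma \ref{coset}. Then
$v\not\equiv\pm v'$ modulo $3$, since otherwise $Q$ would have width less than
$w$ with respect to $(v\mp v')/3$. So at most four subtori occur. As $N>4$,
two of the curves are distinct cosets of the same subtorus, and these two are
disjoint.

Suppose that $D_\alpha$ and $D_\beta$ belong to different subtori. Then they
meet in a point $s\in\TT$, and by the above there is a $\lambda$ with
$s\notin D_\lambda$. By Lemma \ref{rel}, $Q$ has more than $w+1$ lattice
points. So one of its rows with respect to the form of $D_\lambda$ contains two
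adjacent points $m$ and $m+e$. The curve $D_\lambda$ is given by an equation
$\chi^e=\gamma$ with $\gamma\in\FF^*$. Thus $f:=\chi^m(\chi^e-\gamma)$ lies in
$L(Q)$, vanishes on $S_\lambda$, and satisfies $f(s)\ne0$.

Now look at $P$. If an element of $L(P)$ vanishes on $\{\lambda\}\times\FF^*$,
then, because $w<N$, it equals $(x-\lambda)g$ with $g,xg\in L(P)$. Since
$x-\lambda$ is a linear combination of $x-\alpha$ and $x-\beta$, it is a sum of
two elements of $L(P)$ which vanish for $x=\alpha$ and for $x=\beta$,
respectively. Transporting this by $(u,\sigma)$, we find $f_2\in L(Q)$ such
that $f_2$ vanishes on $S_\beta$ and $f_1:=f-f_2$ vanishes on $S_\alpha$. The
restriction of $f_1$ to $D_\alpha$ is a Laurent polynomial in $z$ with $N$
zeros in $\FF^*$, whose exponents lie in an interval of length less than $N$.
So $f_1$ vanishes on $D_\alpha$. In the same way $f_2$ vanishes on $D_\beta$.
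Hence $f(s)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{parallel} we may choose new lattice coordinates for $Q$ in which
the $S_\lambda$ are the vertical lines. Then $\sigma(x,y)=(\pi(x),\mu_x(y))$
with permutations $\pi$ and $\mu_x$ of $\FF^*$. Let $X\subset\ZZ/N$ be the set
of second coordinates of $\overline Q$. On each vertical line we have an
equivalence from $C_{[0,w]}$ to $C_X$. By Lemma \ref{rs}(ii),
\[ \mu_x(y)=c(x)y^{d(x)},\qquad u(x,y)=b(x)y^{e(x)},\qquad
X=e(x)+d(x)[0,w] .\]
Composing with an affine equivalence in the variable $y$, we replace
$\overline Q$ by a congruent set $B$ for which $X=[0,w]$. The equation
$X=e(x)+d(x)[0,w]$ implies $|X\cap(X+d(x))|=w$. Since $1\le w\le N-3$, it
follows that $(d(x),e(x))$ is $(1,0)$ or $(-1,w)$. Let $A_j,B_j\subset\ZZ/N$,
$0\le j\le w$, be the rows of $\overline P$ and $B$. Each $A_j$ is a non-empty
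interval; call it \emph{full} if it equals $\ZZ/N$.

We first reduce to the case that $\Omega:=\{\pi(x)\,;\,d(x)=-1\}$ is empty. If
$\Omega=\FF^*$, it suffices to reflect $B$. Suppose that
$\emptyset\ne\Omega\ne\FF^*$, and let $g\in C_{A_j}$ with $2j\ne w$. The images
of $(1-1_\Omega)gy^j$ and $1_\Omega gy^j$ under $(u,\sigma)$ have degrees $j$
and $w-j$ in $y$, and their sum lies in $C_B$. So both lie in $C_B$, which means
$1_\Omega g\in C_{A_j}$. By Lemma \ref{rs}(i), all rows $A_j$ with $2j\ne w$
are full. But then
\[ f(x,y)\longmapsto(1-1_\Omega(x))f(x,y)+1_\Omega(x)\,y^wf(x,y^{-1}) \]
is a monomial automorphism of $C_P$. Composing with it makes $\Omega$ empty.

We now have
\begin{equation}\label{rowwise}
C_{B_j}=b\,c^j\cdot(C_{A_j}\circ\pi),\qquad 0\le j\le w .
\end{equation}
In particular $|A_j|=|B_j|$. Let $J$ be the set of indices of the rows which
are not full. It suffices to find a unit $d$ and elements $\alpha,\beta$ of
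$\ZZ/N$ with
\begin{equation}\label{goal}
B_j=dA_j+\alpha+\beta j\qquad\text{for all } j\in J ,
\end{equation}
for then $(i,j)\mapsto(di+\alpha+\beta j,j)$ maps $\overline P$ onto $B$. Let
$\zeta$ generate $\FF^*$.

Assume first that $2\le|A_j|\le N-2$ for some $j$. Then Lemma \ref{rs}(ii)
gives $\pi(x)=\gamma x^d$ with a unit $d$. For $j\in J$, Lemma \ref{rs}(i)
shows that $bc^j$ is a multiple of a character $x^{s_j}$, and
$B_j=dA_j+s_j$. Write $b(\zeta)/b(1)=\zeta^\alpha$ and
$c(\zeta)/c(1)=\zeta^\beta$. Then $s_j=\alpha+\beta j$, which proves
\eqref{goal}.

Otherwise $|A_j|\in\{1,N-1\}$ for all $j\in J$. Let $r_j$ be the unique element
of $A_j$ or of its complement, respectively, and define $r_j'$ in the same way
for $B_j$. Apply \eqref{rowwise} to the codes themselves if $|A_j|=1$, and to
their duals if $|A_j|=N-1$. In both cases we get constants $\gamma_j$ with
\[ b(x)\,c(x)^j\,\pi(x)^{r_j}=\gamma_j\,x^{r'_j}
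\qquad\text{for all } x\in\FF^*,\ j\in J .\]
Let $M$ be the quotient of $(\ZZ/N)^J$ by the span of $(1)_{j\in J}$ and
$(j)_{j\in J}$. Let $r,r',\gamma\in M$ be the classes of $(r_j)$, $(r_j')$ and
$(\log_\zeta\gamma_j)$. Then
\[ \log_\zeta\pi(x)\cdot r=\gamma+\log_\zeta x\cdot r'
\qquad\text{for all } x\in\FF^* .\]
As $\pi$ is bijective, the cyclic group $\langle r\rangle$ is a coset of
$\langle r'\rangle$. So the two groups coincide, and $r'=dr$ with a unit $d$ of
$\ZZ/N$. This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{aut}]
We follow the preceding proof with $Q=P$. Every row of $P$ has at most $N-2$
points, and by Lemma \ref{rel} some row has at least two. Since no row is full,
$\Omega$ is empty or all of $\FF^*$. So $(u,\sigma)$ has only been composed with
affine equivalences. We are in the first of the two final cases, with
$0,1\in J$. Hence $\pi(x)=\gamma x^d$, and $b$ and $bc$ are multiples of
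characters. This means that $(u,\sigma)$ is affine.
\end{proof}

\section{Comparison with Lattice Equivalence}
We turn to the theorem stated in the introduction. From now on $q$ is
arbitrary.

\begin{thm}\label{answer}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are polygons $P\not\cong Q$ in $[0,q-2]^2$ with $k$ lattice
points such that $C_P$ and $C_Q$ are monomially equivalent.
\item[(ii)] $q/2+2\le k\le(q-1)^2-2$.
\end{enumerate}
\end{thm}

The geometric input is the toric isomorphism theorem: normal toric varieties
over $\KK$ which are isomorphic as varieties are isomorphic as toric varieties
\cite[Theorem 4.1]{Be}. We need only the affine case, for which see also
\cite{De} and \cite{Gu}. Let us call a proper polygon $P$ \emph{small} if the
lattice points of $2P$ are pairwise distinct modulo $N$.

\begin{lemma}\label{small}
If $P$ and $Q$ are small and $C_P$ and $C_Q$ are monomially equivalent, then
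$P\cong Q$.
\end{lemma}
\begin{proof}
Put $A:=P\cap\ZZ^2$. This set injects into $\Lambda$, so $|A|=\dim C_P$. Let
$\Gamma_P\subset\KK^A$ be the union of the lines through the points
$(\chi^m(t))_{m\in A}$, $t\in T$. Let $Z_P$ be the common zero set of all
quadratic forms vanishing on $\Gamma_P$. A monomial equivalence induces a
linear isomorphism which takes $\Gamma_P$ to $\Gamma_Q$, and hence $Z_P$ to
$Z_Q$.

Since $P$ is small and distinct characters of $T$ are independent, the
quadratic forms in question are spanned by the binomials
$z_{m_1}z_{m_2}-z_{m_3}z_{m_4}$ with $m_1+m_2=m_3+m_4$. Thus the open subset
$U_P:=Z_P\cap(\KK^*)^A$ consists of the maps $A\to\KK^*$ which respect
relations of degree two. It contains $\Gamma_P\setminus\{0\}$.

If $P=\Upsilon_a$, then the points $(0,1)$ and $(-1,-1)$ occur in no
non-trivial relation of degree two, and $U_P$ is a torus of dimension four. If
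$P$ is not equivalent to any $\Upsilon_a$, then by Lemma \ref{rel}, $U_P$ is
the three-dimensional torus of affine maps $\ZZ^2\to\KK^*$. In either case the
closure $Y_P$ of $U_P$ is the only irreducible component of $Z_P$ which
contains $\Gamma_P$. Hence $Y_P$ and $Y_Q$ are isomorphic.

If their dimension is four, then $P\cong\Upsilon_{|A|-3}\cong Q$. If it is
three, then $Y_P$ is the spectrum of the algebra of the monoid generated by
$A\times\{1\}$. This set generates the group $\ZZ^3$, so the normalisation of
$Y_P$ is the toric variety
\[ \Spec\KK[\,\RR_{\ge0}(P\times\{1\})\cap\ZZ^3\,].\]
The same holds for $Q$. By the toric isomorphism theorem, an automorphism of
$\ZZ^3$ maps the cone over $P\times\{1\}$ onto the cone over $Q\times\{1\}$.
The primitive generators of the extremal rays are the vertices of these two
polygons. So the automorphism restricts to a lattice equivalence $P\cong Q$.
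\end{proof}

\begin{proof}[Proof of Theorem \ref{answer}]
(i)$\Rightarrow$(ii). If $k\ge N^2-1$, then the lattice points of $P$ and $Q$
are those of the square $[0,N-1]^2$, possibly with one corner removed, and
$P\cong Q$. It remains to show that $P\cong Q$ if $N\ge2k-4$. This is clear if
one polygon, and hence also the other, is not proper. So let both be proper.

Let $\beta\ge3$ be the number of lattice points on the boundary of $P$. By
Pick's formula, twice the area of $P$ is $2k-\beta-2\le2k-5$, and $2P$ has
$4k-\beta-3$ lattice points. If $P$ is small, we conclude
$\dim C_{2P}\ge3k-3$.

Suppose that $P$ is not small. Then, in suitable lattice coordinates, $P$
contains a horizontal segment of length $N/2\ge k-2$. Twice its area is
therefore at least $(k-2)\wd_y(P)$, which forces $\wd_y(P)=1$. So $P$ has two
rows, whose lengths add up to $k-2$. One of them must have length $k-2$. Hence
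\[ P\cong\conv\{(0,0),(k-2,0),(0,1)\},\qquad \beta=k,\qquad
\dim C_{2P}<3k-3 .\]

Now $C_{2P}$ is spanned by the products of two words of $C_P$. So its dimension
is invariant under monomial equivalence. It follows that either $P$ and $Q$ are
both equivalent to the triangle above, or both are small. In the second case
Lemma \ref{small} applies.

(ii)$\Rightarrow$(i). The inequalities imply $N\ge3$. If $k\le N+1$, we take
Example \ref{ex} with $a=k-3$. So let $N+2\le k\le N^2-2$.

Consider integers $t\ge1$, $1\le r\le N-2$ and $0\le r'\le N-2$. For
$\epsilon\in\{0,1\}$ let $P_\epsilon$ be the convex hull of
\[ \bigl([0,N-1]\times[1,t]\bigr)\ \cup\
\bigl([\epsilon,\epsilon+r-1]\times\{t+1\}\bigr)\ \cup\
\bigl([\epsilon,\epsilon+r'-1]\times\{0\}\bigr),\]
where the last set is omitted if $r'=0$. It has $tN+r+r'$ lattice points.
Assume that the number of rows is at least $3$ and at most $N$. Then both
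polygons have translates in $[0,N-1]^2$, and
$\overline{P_1}=\overline{P_0}+(1,0)$. So their codes are equivalent. The end
points of the top and bottom rows, as well as $(N-1,1)$ and $(N-1,t)$, are
vertices of the respective polygon, and $P_0$ has no others. But $P_1$ has the
additional vertex $(0,t)$. Hence $P_0\not\cong P_1$.

Write $k=sN+\rho$ with $0\le\rho<N$, and choose
\[ (t,r,r')=\begin{cases}
(s,\rho,0) & \text{if } s\ge2 \text{ and } 1\le\rho\le N-2,\\
(s,\rho-1,1) & \text{if } s=1 \text{ or } \rho=N-1,\\
(s-1,N-2,2) & \text{if } \rho=0 \text{ and } N\ge4 .
\end{cases}\]
These triples satisfy all the requirements, and they cover every case except
$N=3$, $k=6$. In that case we take the triangle $2\Delta$ and the quadrangle
$\conv\{(0,0),(0,2),(1,2),(2,1)\}$. For each of them, the complement of the
lattice points in the affine plane $(\ZZ/3)^2$ consists of three non-collinear
points. So the two sets of lattice points are congruent, and the codes are
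equivalent.
\end{proof}

\end{document}
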